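\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\head}[1]{\bigskip\noindent\textbf{- #1:}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}
\newcommand{\proof}{\medskip\noindent\textit{Proof.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{center}
{\Large Rephasing-invariant geometric phases\\[2pt] of Majorana and Dirac neutrinos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
Neutrinos in matter with a transverse flow acquire a geometric phase that is independent of the representation of the mixing matrix and depends on the Majorana phases at order $(m/E)^0$. For Dirac neutrinos the same phase is exactly $0$ or $\pi$. If the Majorana phases violate CP, four closed paths determine both of them and the absolute masses of three neutrinos. The path must exceed the refraction length by a factor of order $E/m$, and this factor is also sufficient.
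\end{quotation}

\head{Introduction}
Oscillation experiments establish that neutrinos are massive, but leave open whether they are Dirac or Majorana fermions. In the second case the mixing matrix of $n$ flavors carries $n-1$ additional phases, which cancel from the usual oscillation probabilities \cite{Giunti}. For two flavors, common representations are
\begin{equation}\label{U}
U_1(\phi)=\begin{pmatrix}\cos\theta&e^{i\phi}\sin\theta\\-\sin\theta&e^{i\phi}\cos\theta\end{pmatrix},\qquad
U_2(\phi)=\begin{pmatrix}\cos\theta&e^{-i\phi}\sin\theta\\-e^{i\phi}\sin\theta&\cos\theta\end{pmatrix}.
\end{equation}
Refs.~\cite{CGHV,Cap} proposed to reveal $\phi$ through total and geometric phases attached to flavor transitions. Those phases contain $\phi$ for $U_2$ and not for $U_1$. However, $U_2(\phi)=\mathrm{diag}(1,e^{i\phi})\,U_1(-\phi)$, so the two forms are related by a rephasing of the muon field, and Lu \cite{Lu} concluded that the effect is unphysical. Johns \cite{Johns} then showed that no gauge-invariant geometric phase in flavor space contains the Majorana phases. He added that helicity transitions could bring them in, but only with the usual $m/E$ penalty. The reply \cite{Reply} keeps the dependence on $\phi$ only in quantities that change under independent rephasings of the flavors.

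Majorana phases do enter neutrino--antineutrino oscillations \cite{GKM}, chiral oscillations \cite{LHH} and pair amplitudes \cite{BMT}, all of which are suppressed at high energy. Their rephasing invariants have been written formally as Bargmann invariants \cite{PSS}, without an evolution that generates them. Closest to the present work is the helicity mixing caused by transverse matter currents \cite{Stud,CFV,DKR}. It can be resonant \cite{VFC}, and Cirigliano, Fuller and Vlasenko \cite{CFV} pointed out that its Hamiltonian contains the Majorana phases and the absolute masses. Geometric phases of helicity transitions have been studied in magnetic fields \cite{twist}.

In this paper we compute the geometric phase generated by helicity mixing in matter, with standard weak interactions only. We obtain a closed formula for any number of flavors, in which $m/E$ does not appear (Result 1), and we show that the Dirac phase is quantized (Result 2). We invert the formula for all the Majorana phases and masses (Result 3). Finally we show that the $m/E$ penalty can be removed from both the phase and its visibility, but not from the length of the path (Result 4). Thus the discrimination sought in Refs.~\cite{CGHV,Cap} is possible in principle, although it does not come from the representation of the mixing matrix.

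\head{Neutrino mixing in moving matter}
We order the masses as $0\le m_1<\dots<m_n$ and assume $U_{ek}\neq0$ for all $k$. We define
\[
u_k=|U_{ek}|,\qquad P=uu^T,\qquad \mu_k=m_ke^{i\alpha_k},\qquad \alpha_k=2\arg U_{ek},
\]
and write $m$ and $\mu$ for the diagonal matrices with entries $m_k$ and $\mu_k$. The Majorana phases are the differences $\alpha_k-\alpha_l$. We absorb $\arg U_{ek}$ into the mass fields, so that $\nu_e=\sum_ku_k\nu_k$.

The neutrino has momentum $p\simeq E$ along $z$. We treat the medium as homogeneous and time dependent, with the usual identification $t\simeq z$, and we keep the tree-level forward-scattering potentials. The field equation is then $i\partial_t\Psi=H\Psi$, with the $4n\times4n$ matrix
\begin{equation}\label{H}
H=\begin{pmatrix}-p\sigma_z+V_L&\mu\\ \mu^\dagger&p\sigma_z+\kappa V_R\end{pmatrix},\qquad
V_L=V^0+\bm\sigma\cdot\bm V,\quad V_R=-\sigma_yV_L^T\sigma_y .
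\end{equation}
For Majorana neutrinos $\kappa=1$ and the lower components are $\nu_L^c$. For Dirac neutrinos $\kappa=0$ and the lower components are $\nu_R$, which can be rephased to give $\mu=m$. The $2n$ eigenvectors of positive energy are the one-particle modes.

A rephasing of the charged leptons multiplies $\mu$ by an overall phase. This is undone by a constant rephasing of the lower components. Every geometric phase of $H$ is therefore independent of the representation of $U$.

We take neutral, unpolarized matter. Electrons and protons move along $x$ with velocity $v_e$, and neutrons with velocity $v_n$. With $A=2\sqrt2G_Fn_ep>0$ and $B=\sqrt2G_Fn_np>0$, we have
\begin{equation}\label{V}
2pV_{L,R}=\pm\cA+\sigma_x\cJ,\qquad \cA=AP-B,\qquad \cJ=Av_eP-Bv_n .
\end{equation}
A \emph{loop} is a smooth closed path $(A,B,v_e,v_n)(s)$, $s\in[0,1]$. We keep the loop and the masses fixed and let $\eps=m_n/p\to0$. This is the usual regime of matter oscillations, in which the potentials are comparable to $\Delta m^2/E$. In the proofs we use units with $m_n=1$. All constants are independent of $p$.

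We first reduce $H$ to positive energies. Write $H=pZ+\cM+W/2p$, where $Z=\mathrm{diag}(-\sigma_z,\sigma_z)$, $\cM$ is the mass term and $W=2p\,\mathrm{diag}(V_L,\kappa V_R)$. Since $Z$ and $\cM$ anticommute, the constant Foldy--Wouthuysen rotation
\begin{equation}\label{F}
F=\cos\Theta+\frac{\sin\Theta}{m}\,\cM Z,\qquad\tan2\Theta=\frac mp,
\end{equation}
turns $pZ+\cM$ into $Z\sqrt{p^2+m^2}$. On the sector $Z=+1$ it equals $1+\cM/2p+O(\eps^2)$.

In $2pF^\dagger HF$ the sectors $Z=\pm1$ are separated by a gap of order $p^2$ and coupled by terms of order one. By analytic perturbation theory \cite{Kato}, they are decoupled by a further unitary $1+O(\eps^2)$ that is smooth and periodic in $s$. This unitary changes Berry phases by $O(\eps^2)$. The positive block is $2p^2+h$, where $h$ is the restriction of $m^2+W+\{\cM,W\}/2p+O(\eps^2)$ to $Z=+1$:
\begin{equation}\label{h}
h=\begin{pmatrix}m^2+\cA&(\cJ\mu+\kappa\mu\cJ)/2p\\ \mathrm{h.c.}&m^2-\kappa\cA\end{pmatrix}+O(\eps^2).
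\end{equation}
The remainder is smooth in $s$ and $\eps$. Eq.~(\ref{h}) is the known helicity-mixing Hamiltonian \cite{CFV,DKR}.

For real $A$ of either sign, let $\lambda_1(A)<\dots<\lambda_n(A)$ be the eigenvalues of $m^2+AP$. For $A\ne0$ they are the $n$ distinct roots of
\begin{equation}\label{f}
f(\lambda)\equiv\sum_k\frac{u_k^2}{\lambda-m_k^2}=\frac1A .
\end{equation}
The real unit eigenvectors $x_i(A)$ have components proportional to $u_k/(\lambda_i-m_k^2)$. We choose them continuous in $A$, with $x_i(0)$ the $i$-th basis vector $e_i$.

At $\eps=0$ the Majorana levels are $\nu_i$, with eigenvalue $\lambda_i(A)-B$, and $\bar\nu_j$, with eigenvalue $\lambda_j(-A)+B$. They cross on the resonance curves
\begin{equation}\label{Gamma}
\Gamma_{ij}:\qquad 2B=\lambda_i(A)-\lambda_j(-A).
\end{equation}
For $i\ge j$ the right side is positive for every $A>0$, so these curves lie at physical densities. We define the Majorana mass in matter by
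\begin{equation}\label{M}
M_{ij}(A)=x_i(A)^T\mu\,x_j(-A).
\end{equation}
Since $\mu$ commutes with $m^2$, the two eigenvalue equations give
\[
A\,x_i(A)^T(P\mu+\mu P)\,x_j(-A)=[\lambda_i(A)-\lambda_j(-A)]\,M_{ij}(A).
\]
On $\Gamma_{ij}$ the matrix element of Eq.~(\ref{h}) between the two crossing levels is therefore
\begin{equation}\label{g}
g=\frac Bp\,v\,M_{ij}(A),\qquad v=v_e-v_n .
\end{equation}
Only the relative flow of the two components of the medium matters.

\head{Geometric phases}
The geometric phase of a curve of unit vectors is \cite{Berry,MS}
\begin{equation}\label{def}
\Phi^g=\arg\langle\Psi(0)|\Psi(1)\rangle-\Im\int_0^1\langle\Psi|\Psi'\rangle\,ds\pmod{2\pi}.
\end{equation}
We apply it to the $r$-th positive-energy eigenvector of $H$ along a loop, for which it is the Berry phase. It is invariant under any $s$-dependent rephasing of that eigenvector.

We call the loop \emph{regular} if, at $\eps=0$, the $r$-th Majorana level is degenerate only at finitely many points $s_c$, and if at each of them the loop crosses the corresponding $\Gamma_{ij}$ transversally with $vM_{ij}\ne0$. At each such point the level changes from neutrino to antineutrino ($n_c=+1$) or back ($n_c=-1$). We set $\rho_c=+1$ if it is the upper of the two crossing levels, and $\rho_c=-1$ otherwise.

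\result{1} \emph{For Majorana neutrinos on a regular loop and for small $\eps$, the level is nondegenerate and}
\begin{equation}\label{main}
\Phi^g=-\sum_cn_c\arg\big[\rho_c\,v\,M_{ij}(A)\big]_{s_c}+O(\eps).
\end{equation}

\proof{} It suffices to work with $h$. Away from the points $s_c$ the eigenvector is $(x_i(A),0)$ or $(0,x_j(-A))$, up to $O(\eps)$ together with its derivative. These vectors are real, so they are parallel transported up to $O(\eps)$.

Take a small fixed interval $I$ around $s_c$. On $I$ the two crossing levels stay separated from all others, so their joint eigenspace is smooth in $(s,\eps)$. It has a smooth orthonormal frame
\[
w_1=(x_i(A),0)+O(\eps),\qquad w_2=(0,x_j(-A))+O(\eps),
\]
with $\langle w_a|w_b'\rangle=O(\eps)$. In this frame, up to a multiple of the identity,
\begin{equation}\label{two}
h=\begin{pmatrix}D&\eps G\\ \eps G^*&-D\end{pmatrix}.
\end{equation}
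Here $D$ and $G$ are smooth, and $D(s,0)$ has a simple zero at $s_c$. At $s_c$ the two unperturbed eigenvalues coincide, so the corrections to the frame do not contribute to $G(s_c,0)$, which is given by Eq.~(\ref{g}). Shrinking $I$, we have $G\neq0$ on $I$. The level is then nondegenerate and $\chi=\arg G$ is smooth.

The eigenvector is
\[
\psi=a\,w_1+\rho_c\,e^{-i\chi}\,b\,w_2,\qquad a,b>0,\qquad b^2=1-a^2=\frac12\Big(1-\frac{\rho_cD}{\sqrt{D^2+\eps^2|G|^2}}\Big).
\]
Hence $\Im\langle\psi|\psi'\rangle=-b^2\chi'+O(\eps)$. The function $b^2$ differs from a step function at $s_c$ by at most $C\min\{1,\eps^2/(s-s_c)^2\}$, whose integral is $O(\eps)$.

For $n_c=+1$ the step goes from $0$ to $1$. Up to $O(\eps)$, $\psi$ enters $I$ as $w_1$ and leaves it as $\rho_ce^{-i\chi_{\rm out}}w_2$. Parallel transport multiplies it by $\exp(i\int_Ib^2\chi'ds)=e^{i(\chi_{\rm out}-\chi_c)}$, where $\chi_c=\arg(vM_{ij})$ at $s_c$. The net map is $w_1\mapsto\rho_ce^{-i\chi_c}w_2$. For $n_c=-1$ the same computation gives $w_2\mapsto\rho_ce^{i\chi_c}w_1$. The vectors $x_i(\pm A)$ are single valued on the loop, so the product of these factors is $e^{i\Phi^g}$. \hfill$\square$

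\medskip
The coupling (\ref{g}) is of order $m/E$, but only its argument survives in Eq.~(\ref{main}). A loop that meets no resonance gives $\Phi^g=O(\eps)$, in agreement with Ref.~\cite{Johns}.

The simplest nontrivial loop, $C_{ij}(A_1,A_2)$, closely surrounds an arc of $\Gamma_{ij}$. The state starts as $\nu_i$, becomes $\bar\nu_j$ at $A=A_1$, and returns to $\nu_i$ at $A=A_2$. The curve $\Gamma_{ij}$ is disjoint from $\Gamma_{ij'}$ for $j'\ne j$ and from $\Gamma_{i'j}$ for $i'\neq i$, so a thin loop meets no other resonance of this level. The sign $\rho_c$ is the same at both crossings. With a constant relative flow $v\neq0$ we obtain
\begin{equation}\label{simple}
\boxed{\;\Phi^g\big[C_{ij}(A_1,A_2)\big]=\arg\frac{M_{ij}(A_2)}{M_{ij}(A_1)}+O(m/E).\;}
\end{equation}

The Dirac case behaves differently.

\result{2} \emph{For Dirac neutrinos, the phase of a nondegenerate level on any loop is exactly $0$ or $\pi$, for all $p$ and all values of the Dirac CP phases. There are loops on which, for small $\eps$, it is $0$ for Dirac neutrinos and $\pi+O(\eps)$ for Majorana neutrinos, even if CP is conserved.}

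\proof{} For $\kappa=0$ and $\mu=m$, Eqs.~(\ref{H}) and (\ref{V}) define a real symmetric matrix. Its eigenvector can be chosen real and continuous, so the integral in Eq.~(\ref{def}) vanishes and $\Psi(1)=\pm\Psi(0)$. This is the argument known for matter at rest \cite{Naumov}.

For the second statement, take a point on $\Gamma_{nn}$. There the level $\nu_n$ has eigenvalue $[\lambda_n(A)+\lambda_n(-A)]/2$, which is unbounded in $A$. We may thus choose the point so that this differs from all the Dirac sterile levels $m_k^2$, and so that $M_{nn}(A)\ne0$. The latter holds apart from isolated values of $A$, because $M_{nn}$ is analytic and $M_{nn}(0)=\mu_n$.

At this fixed $A$, take a small loop in the $(B,v)$ plane that crosses $\Gamma_{nn}$ once with $v>0$ and once with $v<0$. Eq.~(\ref{main}) gives $\pi+O(\eps)$. The Dirac level is nondegenerate on the whole disc bounded by the loop, so its real eigenvector returns to itself. \hfill$\square$

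\head{Majorana phases and absolute masses}
Consider first two flavors with $m_1>0$, and let $\alpha=\alpha_2-\alpha_1$. Then $\alpha=2\phi$ for both $U_1(\phi)$ and the equivalent matrix $U_2(-\phi)$. Let $\theta_m(A)\in(0,\pi/2)$ be the mixing angle in matter and put $\vartheta(A)=\theta_m(A)-\theta$. We have $x_1=(\cos\vartheta,-\sin\vartheta)$ and $x_2=(\sin\vartheta,\cos\vartheta)$. Up to a positive factor,
\begin{equation}\label{twofl}
M_{11}=\mu_1-q\mu_2,\qquad M_{22}=\mu_2-q\mu_1,\qquad q(A)=-\tan\vartheta(A)\tan\vartheta(-A).
\end{equation}
The function $q$ increases from $0$ at $A=0$ to $\cot\theta\tan\theta=1$ at $A=\infty$.

Take $\eps\to0$ and then $A_1\to0$, $A_2\to\infty$. The phases on $C_{11}$ and $C_{22}$ become
\[
\Phi^g_1=\arg\Big(1-\frac{m_2}{m_1}e^{i\alpha}\Big),\qquad
\Phi^g_2=\arg\Big(1-\frac{m_1}{m_2}e^{-i\alpha}\Big).
\]
It follows that
\begin{equation}\label{triangle}
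\Phi^g_1-\Phi^g_2=\pi+\alpha,\qquad m_2\sin\Phi^g_2=-m_1\sin\Phi^g_1 .
\end{equation}
The difference of two invariant geometric phases gives the Majorana phase itself, including its sign.

For any $n$, the same limit on $C_{n1}$ gives
\[
\Phi^g=\arg\frac{\sum_ku_k^2\mu_k}{\mu_1+\mu_n},
\]
provided the numerator, which is the effective mass of neutrinoless double $\beta$ decay, is nonzero. Indeed, $x_n(A)$ and $x_1(-A)$ have positive components and tend to $u$ as $A\to\infty$, while $M_{n1}\simeq Au_1u_n(\mu_1+\mu_n)/(m_n^2-m_1^2)$ for small $A$.

We now show that a single resonance, probed at finite densities, contains all the information. Fix $i\ge j$ and write
\[
M_{ij}(A)=\sum_kc_k(A)\,\mu_k,\qquad c_k(A)=x_{i,k}(A)\,x_{j,k}(-A).
\]
The real vector $c(A)$ and the curve $\Gamma_{ij}$ depend only on $|U_{ek}|$ and the squared-mass differences, which are known from oscillations. Let $\cD(A)$ be the discriminant of the characteristic polynomial of $m^2+AP$. We assume one of the following:
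\begin{itemize}
\item[(i)] $n=2$ and $i=j$;
\item[(ii)] $n=3$ and $u_a/u_b\ne|m_a^2-m_k^2|/|m_b^2-m_k^2|$ for every permutation $(a,b,k)$ of $(1,2,3)$;
\item[(iii)] $n$ is arbitrary and $\cD(A)$, $\cD(-A)$ have no common complex zero.
\end{itemize}
The data \cite{PDG} satisfy (ii) for both mass orderings. In the conventional labeling, $u_1/u_2\simeq1.5$, $u_1/u_3\simeq5.5$ and $u_2/u_3\simeq3.7$, while the corresponding ratios of splittings are about $1$, $0.03$ and $0.03$.

Condition (iii) holds for almost every $u$. The polynomial $\cD$ has degree at most $2n-2$. At $u=e_1$ it has this degree and only the positive zeros $m_k^2-m_1^2$, $k\geq2$. Hence the resultant of $\cD(A)$ and $\cD(-A)$ is a nonzero polynomial in the $u_k^2$.

\result{3} \emph{Suppose that the Majorana phases violate CP, that is, the $\mu_k$ do not all lie on one real line through the origin. Let $\Phi_l$ be the limit as $\eps\to0$ of the phase on $C_{ij}(A_0,A_l)$, for $l=1,\dots,2n-2$, and put $\Phi_0=0$. For almost every choice of $A_0,\dots,A_{2n-2}>0$, the solutions $\xi\in\mathbb C^n$ of}
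\begin{equation}\label{lin}
\Im\Big[e^{-i\Phi_l}\sum_kc_k(A_l)\,\xi_k\Big]=0,\qquad l=0,\dots,2n-2,
\end{equation}
\emph{form one real line, on which $\xi_k/\xi_n=\mu_k/\mu_n$ for $\xi\neq0$. The phases $\Phi_l$, even modulo $\pi$, therefore determine all the Majorana phases and all the masses.}

\proof{} \emph{Step 1: no nonzero quadratic form $Q$ vanishes on $c(A)$ for all $A>0$.} In case (i) this follows from Eq.~(\ref{twofl}), since $q$ is not constant. In the other cases we use that $c$ is proportional to
\[
\tilde c_k=\frac{u_k^2}{(\lambda-m_k^2)(\bar\lambda-m_k^2)},\qquad f(\lambda)=-f(\bar\lambda)=\frac1A .
\]
The identity $Q(\tilde c)=0$ persists under analytic continuation in $A$. Suppose that continuation connects all $n^2$ pairs of branches $(\lambda,\bar\lambda)=(\lambda_k(A),\lambda_l(-A))$. For small $A$ we have $\lambda_k(\pm A)=m_k^2\pm Au_k^2+O(A^2)$. The direction of $\tilde c$ therefore tends to $e_k$ on the pair $(k,k)$, and to $e_k+e_l$ on the pair $(k,l)$ with $k\ne l$. Hence $Q(e_k)=Q(e_k+e_l)=0$ for all $k,l$, and $Q=0$.

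It remains to show that the pairs are connected. Continuation acts transitively on the branches of $\lambda$, because $A=1/f(\lambda)$ is a rational function on the connected $\lambda$ sphere. The same holds for $\bar\lambda$. In case (iii) the two functions have no common finite branch point. Circuits around the branch points of one leave the other unchanged, so the action on pairs is transitive.

In case (ii) each orbit of pairs has a size divisible by $3$. If there were several orbits, one would have size $3$ and would match the branches of $\lambda$ and $\bar\lambda$ bijectively. Then $\bar\lambda=T(\lambda)$ for a M\"obius map $T$ with $f\circ T=-f$. This map permutes the three real poles of $f$, so it is real. It reverses the orientation of the real line, because $f'<0$ there. It thus fixes one pole $m_k^2$ and exchanges the other two, $m_a^2$ and $m_b^2$. In the variable $y=1/(\lambda-m_k^2)$ it is $y\mapsto y_a+y_b-y$, and
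\[
f=u_k^2\,y+\frac{u_a^2y_a^2}{y_a-y}+\frac{u_b^2y_b^2}{y_b-y}+\text{const}.
\]
Comparing residues in $f\circ T=-f$ gives $u_a^2y_a^2=u_b^2y_b^2$, which contradicts (ii).

\emph{Step 2: uniqueness.} Step 1 shows that the analytic function $M_{ij}(A)$ is not identically zero, so the loops are regular for almost all $A_l$. Put $\xi=e^{-i\arg M_{ij}(A_0)}\zeta$. By Eq.~(\ref{simple}), the system (\ref{lin}) becomes $L_{A_l}(\zeta)=0$, where
\[
L_A(\zeta)=\Im\big[(c\cdot\mu)^*(c\cdot\zeta)\big]=(c\cdot\Re\mu)(c\cdot\Im\zeta)-(c\cdot\Im\mu)(c\cdot\Re\zeta),
\]
$c=c(A)$, and $\mu$ is regarded as a vector.

If $L_A(\zeta)=0$ for all $A>0$, Step 1 shows that the right side vanishes as a polynomial in $c$. By CP violation the linear forms $c\cdot\Re\mu$ and $c\cdot\Im\mu$ are independent, hence coprime. Unique factorization then makes $\zeta$ a real multiple of $\mu$.

The real functionals $L_A$ thus span a space of dimension $2n-1$, and some $2n-1$ of them are independent. The corresponding minor is analytic in $(A_0,\dots,A_{2n-2})$, so it is nonzero almost everywhere. This proves the statement on $\xi$. The arguments of $\xi_k/\xi_n$ are the Majorana phases, their moduli are the mass ratios, and $m_n^2=(m_n^2-m_1^2)/(1-|\xi_1/\xi_n|^2)$ fixes the scale. \hfill$\square$

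\medskip
Since the system (\ref{lin}) has full rank, the $O(\eps)$ corrections to the phases change the ratios $\xi_k/\xi_n$ only by $O(\eps)$.

\head{Total phases and the length of the path}
We now turn to evolution in a finite time, with evolution operator $\mathcal U$. The total phase of a state $\Psi$ is $\Phi^{tot}=\arg\langle\Psi|\mathcal U|\Psi\rangle$, and the modulus of this amplitude is its visibility. We compare a loop $C$ with the same history run backwards, $C^{-1}$. The relevant measure of length is
\[
\eta=\frac{m_n}{p}\int\|V_L\|\,dt .
\]
Let $S^M$ and $S^D$ be the $n\times n$ matrices of amplitudes between the vacuum neutrino states of negative helicity, in the Majorana and Dirac cases.

\result{4} \emph{(a) For arbitrary time-dependent potentials in Eq.~(\ref{H}) and for any $p$,}
\begin{equation}\label{bound}
\|S^M-S^D\|\le\tfrac58\,\eta^2+\tfrac14\,\eps\,\eta .
\end{equation}
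\emph{(b) Take a regular loop with at least one crossing, and let $\Psi$ be the initial eigenvector. For each small $\delta>0$, the loop can be traversed with $\eta\le K/\delta$ in such a way that, for Majorana neutrinos, the visibility is $1-O(\delta)$ and}
\begin{equation}\label{asym}
\Phi^{tot}[C]-\Phi^{tot}[C^{-1}]=2\Phi^g+O(\delta).
\end{equation}
\emph{The constant $K$ and the error terms are uniform as $\eps\to0$. For Dirac neutrinos the two amplitudes are exactly equal at any speed.}

\proof{} (a) We use the same $\mu$ in both cases, which for Dirac neutrinos is a choice of phases of $\nu_R$. After the rotation (\ref{F}) the free Hamiltonian is diagonal, and the neutrino states lie in the upper block. The off-diagonal blocks of $F$ have norm at most $\sin\Theta_n\le\eps/2$, and $\|V_R\|=\|V_L\|$. Consequently the off-diagonal blocks of $F^\dagger HF$ have norm at most $\beta(t)=(1+\kappa)\eps\|V_L\|/2$. The upper blocks for $\kappa=0$ and $\kappa=1$ differ by at most $\eps^2\|V_L\|/4$.

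By Duhamel's formula, the amplitude to leave the upper block by time $t$ is at most $\int_0^t\beta$. Applying the formula again, the upper block of the evolution differs from the evolution generated by the upper block alone by at most $\frac12(\int\beta)^2$. This is $\eta^2/2$ for $\kappa=1$ and $\eta^2/8$ for $\kappa=0$. The two evolutions generated by the upper blocks differ by at most $\eps\eta/4$. Adding the three terms gives Eq.~(\ref{bound}).

(b) We slow the evolution near the crossings, as in locally adiabatic algorithms \cite{local}. Put $\tau=t/2p$, so that the generator is $\hat H=2pH$, whose first two $s$-derivatives are bounded uniformly in $p$. Let
\[
d(s)=\big[\eps^2+\min_c(s-s_c)^2\big]^{1/2},\qquad \frac{ds}{d\tau}=\omega(s)=\delta\,\eps^{1/2}d(s)^{3/2},
\]
with distances measured around the loop. Since $\int d^{-3/2}ds=O(\eps^{-1/2})$, the total $\tau$ is $O(1/\delta\eps)$. Thus $\eta=O(1/\delta)$.

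Let $\Psi(s)$ be the parallel-transported eigenvector, $\hat E$ its eigenvalue, and $R$ the inverse of $\hat H-\hat E$ on the complement of $\Psi$. By Eq.~(\ref{two}) the gap is at least a constant times $d$, so $\|R\|=O(d^{-1})$ and $\|R'\|=O(d^{-2})$. From $\Psi'=-R\hat H'\Psi$ we get $\|R\Psi'\|=O(d^{-2})$ and $\|(R\Psi')'\|=O(d^{-3})$.

The vector $\varphi=e^{-i\int\hat Ed\tau}(\Psi+i\omega R\Psi')$ satisfies
\[
(i\partial_\tau-\hat H)\varphi=-e^{-i\int\hat Ed\tau}\,\omega\,(\omega R\Psi')'.
\]
The exact final state therefore differs from $e^{-i\int\hat Ed\tau}\Psi(1)$ by at most
\[
2\max_s\|\omega R\Psi'\|+\int_0^1\|(\omega R\Psi')'\|\,ds
\le C\delta\eps^{1/2}\Big(\eps^{-1/2}+\int_0^1d^{-3/2}ds\Big)=O(\delta).
\]
Hence $\langle\Psi|\mathcal U|\Psi\rangle=\exp(i\Phi^g-i\int\hat Ed\tau)+O(\delta)$. Reversing the history preserves the dynamical phase and changes the sign of $\Phi^g$, which gives Eq.~(\ref{asym}).

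For Dirac neutrinos $H$ is real and symmetric, so reversal replaces $\mathcal U$ by $\mathcal U^T$. The initial eigenvector is real, and the amplitude is unchanged. \hfill$\square$

\medskip
Eq.~(\ref{asym}) gives $\Phi^g$ modulo $\pi$ without any knowledge of the dynamical phase, and this is all that Result 3 needs.

The two parts of Result 4 match. On $C_{ij}$ the initial eigenvector is within $O(\eps)$ of a superposition of vacuum neutrino states. If $\sin\Phi^g\ne0$, part (b) produces a Dirac--Majorana difference of order one with $\eta$ bounded as $\eps\to0$. By part (a), no history of the medium can do so with $\eta\ll1$. A length of order $E/(m_n\|V_L\|)$ is therefore both necessary and sufficient.

For the parameters considered in Ref.~\cite{Cap}, $n_e=10^{24}\,\mathrm{cm}^{-3}$, $E=1$~GeV and $z=300$~km, and taking $n_n\simeq n_e$ and $m_n=0.1$~eV, we have $\eta\simeq10^{-11}$. The bound (\ref{bound}) is then below $10^{-21}$. For $E\ge2$~MeV and $z=100$~km it is below $10^{-16}$. Reactor and accelerator baselines thus cannot distinguish the two kinds of neutrino through these amplitudes.

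\head{Conclusions}
We have obtained a geometric phase that is invariant under all rephasings and depends on the Majorana phases at leading order in $m/E$. On a loop around a neutrino--antineutrino resonance it equals the change in the argument of the Majorana mass in matter, while for Dirac neutrinos it is exactly $0$ or $\pi$. Other loops separate the two kinds of neutrino even when CP is conserved. When the Majorana phases violate CP, $2n-2$ loops determine all of them, together with the absolute masses.

These are statements of principle, derived for a homogeneous medium with tree-level potentials and no absorption. They require a relative flow between neutrons and electrons, densities that pass through resonance, and a path of order $E/m$ refraction lengths. We have proved that this length cannot be reduced in order of magnitude, and we do not propose a feasible experiment.

\end{document}
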